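\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\EX{\mathbb{E}_{\mathbf{X}}}
\def\O{\mathcal{O}}
\def\G{\mathcal{G}}
\def\cS{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}{Remark}

\title[Control variates for RWM chains in high dimensions]{Control variates for Random walk Metropolis chains in high dimensions: the variance bound via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Poisson equation of the Langevin scaling limit supplies a control variate for the Random walk Metropolis chain with a $d$-dimensional product target. Mijatovi\'c and Vogrinc showed that the resulting asymptotic variance, multiplied by the spectral gap, is at most of order $\log(d)/d$. We give a short and elementary proof of their theorem, which also improves the order to $1/d$ and needs one derivative fewer of the target. A single Gaussian integration by parts identity takes the place of the density estimates and Berry--Esseen bounds of the original argument, and no large deviations are required.
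\end{abstract}

\maketitle

\section{Introduction}

The cost of estimating an expectation by Markov chain Monte Carlo (MCMC) is governed by the asymptotic variance of the estimator, which usually grows with the dimension $d$. For the Random walk Metropolis (RWM) chain with a product target, the diffusion limit of Roberts, Gelman and Gilks~\cite{RGG} points to linear growth. Mijatovi\'c and Vogrinc~\cite{MV} discovered that the same limit can be used to cancel almost all of this growth. The purpose of the present paper is to give a simple proof of their result.

More precisely, let $\rho$ be a density on $\RR$ and fix $l>0$. Denote by $\{\mathbf{X}^d_n\}_{n\in\NN}$ the stationary RWM chain with target $\rho_d(\mathbf{x}):=\prod_{i=1}^d\rho(x_i)$ and proposal increments $N(0,l^2/d\cdot I_d)$, by $P_d$ its kernel and by $1-\lambda_d$ its spectral gap. Given a function $f$ of the first coordinate, let $\hat f$ solve the Poisson equation of the limiting Langevin diffusion. The estimator of $\rho(f):=\int f\rho$ proposed in~\cite{MV} obeys the Central limit theorem (CLT)
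\begin{equation}\label{eq:CLT}
\sqrt{n}\left(\frac1n\sum_{i=1}^n\bigl(f+d(P_d\hat f-\hat f)\bigr)(\mathbf{X}^d_i)-\rho(f)\right)\Rightarrow N(0,\hat\sigma^2_{f,d}),\qquad n\to\infty,
\end{equation}
and \cite[Thm~1]{MV} bounds $\hat\sigma^2_{f,d}$ by a multiple of $\log(d)/(d(1-\lambda_d))$. Theorem~\ref{thm:main} below gives this bound without the factor $\log(d)$, and with the same dependence on $f$.

As in~\cite{MV}, the main task is to compare $d(P_d-I)$ with the Langevin generator in $L^2(\rho_d)$. The obstacle is the corner of the acceptance function $\alpha(t):=1\wedge e^t$. If $L$ is the logarithm of the Metropolis ratio, the drift of the chain involves the conditional mean of $\alpha'(L)$ given the current state. It is easy to see that $L$ is within $d^{-1/2}$ of a normal variable, but $\alpha'$ has a jump, so this does not transfer directly to $\alpha'(L)$. The corner is handled in~\cite{MV} by studying the conditional law of a polynomial approximation of $L$. Its density is bounded using the sharp form of Young's inequality, and its distribution function by a Berry--Esseen argument. Both bounds hold on a set of typical states, whose complement is controlled by moderate deviations.

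Our proof needs no such information about the law of $L$. The function $\alpha'$ enters the drift through an integration by parts in the first coordinate of the proposal. The same identity, summed over all coordinates and read backwards, expresses the mean of $\alpha'(L)$ through the mean of $\xi\alpha(L)$, where $\xi$ is the component of the proposal noise along $\nabla\log\rho_d$. Since $\alpha$ is Lipschitz, $L$ can now be replaced by its normal approximation at once.

Let us place the argument in the literature. The estimator, and the reduction of its variance to a comparison of generators, are due to~\cite{MV}; other control variates based on approximate solutions of the Poisson equation can be found in~\cite{MVb,ADT}. Expanding the generator and approximating $L$ by a normal variable goes back to~\cite{RGG}. Quantitative versions appear in~\cite{MPS} for non-product targets and in~\cite{JLM} out of stationarity, where the error in the generator is of order $d^{-1/4}$. The integration by parts formula is Stein's identity~\cite{Stein}. Using it to trade a discontinuous function for its primitive is a standard device of Malliavin calculus~\cite[Sec.~2.1]{Nualart}, and Stein's method has been applied to high-dimensional MCMC in~\cite{Kamatani}. Our contribution is the observation that this device replaces all the analytic machinery of~\cite{MV}. We know of no earlier simplification of that proof, and of no earlier removal of the logarithm.

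The paper is organised as follows. The assumptions and results are in Section~\ref{sec:results}, and their scope is discussed in Section~\ref{sec:discussion}. Section~\ref{sec:proofs} contains the proofs. They use two elementary facts, proved in Section~\ref{sec:technical}, and one external result, the CLT for reversible Markov chains.

\section{Results}\label{sec:results}

The kernel $P_d$ and the rescaled generator $\G_d:=d(P_d-I)$ are determined by
\begin{equation}\label{eq:Gd}
\G_dg(\mathbf{x})=d\,\EE\left[\bigl(g(\mathbf{Y})-g(\mathbf{x})\bigr)\left(1\wedge\frac{\rho_d(\mathbf{Y})}{\rho_d(\mathbf{x})}\right)\right],\qquad \mathbf{Y}\sim N(\mathbf{x},l^2/d\cdot I_d).
\end{equation}
A function on $\RR$ is regarded as a function of the first coordinate on $\RR^d$, and $\|\cdot\|_p$ is the norm of $L^p(\rho_d)$. By reversibility, $P_d$ is self-adjoint on the space $L^2_0(\rho_d)$ of centred square-integrable functions. We write $\lambda_d$ for its norm on this space.

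Following~\cite{MV}, put $\|g\|_{\infty,s}:=\sup_{x\in\RR}e^{-s|x|}|g(x)|$ and, for $n\geq0$,
$$\cS^n:=\left\{g\in\mathcal{C}^n(\RR)\colon \|g^{(i)}\|_{\infty,s}<\infty\text{ for all $s>0$ and $0\leq i\leq n$}\right\}.$$
Each $\cS^n$ is closed under sums and products. We assume throughout that $\rho$ is strictly positive and that
\begin{equation}\label{eq:ass}
V:=\log\rho\in\cS^3,\qquad \lim_{|x|\to\infty}\operatorname{sgn}(x)V'(x)=-\infty.
\end{equation}
Then $\rho$ decays faster than every exponential. Integrating $(\rho V')'=(V''+(V')^2)\rho$ over $\RR$ therefore gives
\begin{equation}\label{eq:J}
J:=\rho\bigl((V')^2\bigr)=-\rho(V'')\in(0,\infty).
\end{equation}
With $\Phi$ the standard normal distribution function, the Langevin generator is
\begin{equation}\label{eq:G}
\G g:=l^2\theta\,(g''+V'g'),\qquad\text{where }\tau:=l\sqrt{J}\text{ and }\theta:=\Phi(-\tau/2).
\end{equation}
(The speed $h(l)$ in~\cite{RGG,MV} equals $2l^2\theta$.) The Poisson equation $\G\hat f=\rho(f)-f$ is solved by
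\begin{equation}\label{eq:fhat}
\hat f(x):=\frac{1}{l^2\theta}\int_0^x\frac{dy}{\rho(y)}\int_{-\infty}^y\bigl(\rho(f)-f(z)\bigr)\rho(z)\,dz.
\end{equation}

\begin{thm}\label{thm:main}
Let $f\in\cS^1$ and $d\in\NN$. Then $\hat f\in\cS^3$, $\lambda_d<1$ and the CLT~\eqref{eq:CLT} holds with
$$\hat\sigma^2_{f,d}\leq C_1\left(\sum_{i=1}^3\|\hat f^{(i)}\|_{\infty,1/2}\right)^2\frac{1}{(1-\lambda_d)d},$$
where the constant $C_1$ depends only on $\rho$ and $l$.
\end{thm}

Theorem~\ref{thm:main} is deduced in Section~\ref{subsec:main} from the next estimate, which is proved in Sections~\ref{subsec:outline} and~\ref{subsec:gen}.

\begin{prop}\label{prop:gen}
For each $p\in[1,\infty)$ there is a constant $C_2$, depending only on $p$, $\rho$ and $l$, such that
$$\|\G_dg-\G g\|_p\leq \frac{C_2}{\sqrt d}\sum_{i=1}^3\|g^{(i)}\|_{\infty,1/2}\qquad\text{for all $g\in\cS^3$ and $d\in\NN$.}$$
\end{prop}

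\begin{rema}
The hypothesis in~\cite{MV} is~\eqref{eq:ass} with $\cS^4$ in place of $\cS^3$. As $1\leq\log(d)/\log(2)$ for $d\geq2$, Theorem~\ref{thm:main} and Proposition~\ref{prop:gen} contain \cite[Thm~1 and Prop.~2]{MV}. They also show that the order in $d$ of those two results can be improved, a question left open in \cite[Rem.~1]{MV}.
\end{rema}

\section{Discussion}\label{sec:discussion}

\subsection{Log-concave targets}
Suppose, in addition to~\eqref{eq:ass}, that $m\leq -V''\leq M$ for constants $m,M>0$. Andrieu, Lee, Power and Wang \cite[Thm~1]{ALPW} proved that in this case $1-\lambda_d\geq c\,ml^2e^{-2Ml^2}/d$ with a universal constant $c>0$. For such targets Theorem~\ref{thm:main} yields $\sup_{d}\hat\sigma^2_{f,d}<\infty$ for every $f\in\cS^1$: the asymptotic variance does not grow with the dimension at all.

\subsection{Pointwise estimates}
In~\cite{MV} the $L^2$ comparison of the generators is derived from a uniform comparison on a set of typical states \cite[Thm~3]{MV}. The logarithm arises because the complement of this set must have polynomially small probability. We estimate moments directly, so that intermediate statement is neither used nor reproved here.

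\section{Proofs}\label{sec:proofs}

\subsection{Outline of the proof of Proposition~\ref{prop:gen}}\label{subsec:outline}

Both generators are linear and vanish on constants, so we may assume that $\sum_{i=1}^3\|g^{(i)}\|_{\infty,1/2}=1$. Let $\mathbf{X}=(X_1,\dots,X_d)\sim\rho_d$ and $(Z_1,\dots,Z_d)\sim N(0,I_d)$ be independent, and let $\EX$ denote conditional expectation given $\mathbf{X}$. Put
$$\delta:=l/\sqrt d,\qquad Y_i:=X_i+\delta Z_i,\qquad L:=\sum_{i=1}^d\bigl(V(Y_i)-V(X_i)\bigr).$$
The function $\alpha(t)=1\wedge e^t$ is $1$-Lipschitz, with derivative $\beta(t):=e^t1_{\{t<0\}}$ for $t\neq0$. Both $\alpha$ and $\beta$ take values in $[0,1]$.

For a random variable $R$ we write $R=\O(\delta^k)$ if, for every $p\in[1,\infty)$, we have $(\EE|R|^p)^{1/p}\leq C\delta^k$ with $C$ depending only on $p$, $\rho$ and $l$. The inequalities of H\"older, Jensen and Minkowski give three rules, which we use freely:
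\begin{itemize}
\item $\O(\delta^j)\,\O(\delta^k)=\O(\delta^{j+k})$;
\item $\EX[\O(\delta^k)]=\O(\delta^k)$;
\item a sum of $d=l^2/\delta^2$ terms, each $\O(\delta^3)$, is $\O(\delta)$.
\end{itemize}

The first lemma shows that $\G_d$ is close to a diffusion generator with two random coefficients, and the second identifies these coefficients.

\begin{lem}\label{lem:expansion}
We have
$$\G_dg(\mathbf{X})=\tfrac12l^2g''(X_1)\,\EX[\alpha(L)]+l^2V'(X_1)g'(X_1)\,\EX[\beta(L)]+\O(\delta).$$
\end{lem}

\begin{lem}\label{lem:coefficients}
We have $\EX[\alpha(L)]=2\theta+\O(\delta)$ and $\EX[\beta(L)]=\theta+\O(\delta)$.
\end{lem}

\subsection{Proof of Proposition~\ref{prop:gen}}\label{subsec:gen}

On the segment between $X_i$ and $Y_i$, the first three derivatives of $V$ and $g$ are bounded in modulus by a constant times $e^{(|X_i|+l|Z_i|)/2}$. This bound is $\O(1)$, since $X_i$ and $Z_i$ have all exponential moments. By Taylor's theorem, for $u\in\{V,g\}$,
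\begin{align}
u(Y_i)-u(X_i)&=\delta u'(X_i)Z_i+\tfrac12\delta^2u''(X_i)Z_i^2+\O(\delta^3),\label{eq:taylor}\\
V'(Y_i)&=V'(X_i)+\O(\delta).\label{eq:taylor1}
\end{align}
Moreover, $\partial L/\partial Z_i=\delta V'(Y_i)$. Integration by parts in $Z_i$, with all other variables held fixed (Lemma~\ref{lem:ibp} below), gives
\begin{align}
\EX[Z_i\alpha(L)]&=\delta\,\EX[V'(Y_i)\beta(L)],\label{eq:ibp1}\\
\EX[Z_i^2\alpha(L)]&=\EX[\alpha(L)]+\delta\,\EX[Z_iV'(Y_i)\beta(L)]=\EX[\alpha(L)]+\O(\delta).\label{eq:ibp2}
\end{align}
Inserting~\eqref{eq:taylor1} into~\eqref{eq:ibp1}, we arrive at the identity behind both lemmas:
\begin{equation}\label{eq:key}
\EX[Z_i\alpha(L)]=\delta V'(X_i)\,\EX[\beta(L)]+\O(\delta^2),\qquad i=1,\dots,d.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
By~\eqref{eq:Gd}, $\G_dg(\mathbf{X})=l^2\delta^{-2}\,\EX[(g(Y_1)-g(X_1))\alpha(L)]$. Hence~\eqref{eq:taylor} yields
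$$\G_dg(\mathbf{X})=l^2\delta^{-1}g'(X_1)\,\EX[Z_1\alpha(L)]+\tfrac12l^2g''(X_1)\,\EX[Z_1^2\alpha(L)]+\O(\delta).$$
Now apply~\eqref{eq:key} and~\eqref{eq:ibp2} with $i=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coefficients}]
Define $T\geq0$ and $\xi$ by
$$T^2=\delta^2\sum_{i=1}^dV'(X_i)^2,\qquad T\xi=\delta\sum_{i=1}^dV'(X_i)Z_i,$$
with $\xi:=Z_1$ if $T=0$. Given $\mathbf{X}$, the variable $\xi$ is standard normal. Since $\delta^2=l^2/d$, the moment bound for IID averages (Lemma~\ref{lem:lln} below) and~\eqref{eq:J} give
$$T^2=\tau^2+\O(\delta),\qquad \delta^2\sum_{i=1}^dV''(X_i)Z_i^2=-\tau^2+\O(\delta).$$
In particular $T=\tau+\O(\delta)$, because $|T-\tau|\leq|T^2-\tau^2|/\tau$. Summing~\eqref{eq:taylor} over $i$, with $u=V$, we find that $L=W+\O(\delta)$, where $W:=\tau\xi-\tau^2/2$. As $\alpha$ is Lipschitz,
\begin{equation}\label{eq:lip}
\alpha(L)=\alpha(W)+\O(\delta).
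\end{equation}

Given $\mathbf{X}$, the law of $W$ is $N(-\tau^2/2,\tau^2)$, and multiplying its density by $e^w$ produces the density of $N(\tau^2/2,\tau^2)$. Thus $\EX[\beta(W)]=\Phi(-\tau/2)=\theta$, and also $\EX[1_{\{W\geq0\}}]=\theta$. Consequently, using Lemma~\ref{lem:ibp} for the second formula,
$$\EX[\alpha(W)]=2\theta,\qquad \EX[\xi\alpha(W)]=\tau\,\EX[\beta(W)]=\tau\theta.$$
By~\eqref{eq:lip} we obtain $\EX[\alpha(L)]=2\theta+\O(\delta)$, which is the first claim, and $\EX[\xi\alpha(L)]=\tau\theta+\O(\delta)$.

Finally, multiply~\eqref{eq:key} by $\delta V'(X_i)$ and sum over $i$:
$$T\,\EX[\xi\alpha(L)]=T^2\,\EX[\beta(L)]+\O(\delta).$$
The left-hand side is $\tau^2\theta+\O(\delta)$ and the right-hand side is $\tau^2\EX[\beta(L)]+\O(\delta)$. Division by the constant $\tau^2>0$ gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gen}]
The variables $g''(X_1)$ and $V'(X_1)g'(X_1)$ are $\O(1)$. Lemmas~\ref{lem:expansion} and~\ref{lem:coefficients} and definition~\eqref{eq:G} therefore give $\G_dg(\mathbf{X})=\G g(X_1)+\O(\delta)$, as required.
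\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:main}

Two qualitative facts remain to be checked. The first is obtained in \cite[Sec.~4.4]{MV} from the geometric ergodicity criterion of~\cite{JH}. We borrow from \cite[Sec.~4.4]{MV} the idea of moving all coordinates towards the origin, but estimate the quadratic form of $P_d$ directly. The division into a tail bound and a local bound is familiar from proofs of Poincar\'e inequalities, see e.g.~\cite{BBCG}.

\begin{lem}\label{lem:gap}
For every $d\in\NN$ we have $\lambda_d<1$.
\end{lem}

\begin{proof}
Fix $d$, write $\pi:=\rho_d$, let $q$ be the density of $N(0,\delta^2I_d)$ and put $k(x,y):=q(y-x)\,(\pi(x)\wedge\pi(y))$ for $x,y\in\RR^d$. Take $u\in L^2_0(\pi)$ with $\|u\|_2=1$ and fix a sign $\pm$. Discarding the rejected moves, we get
$$2\bigl(1\pm\langle u,P_du\rangle\bigr)=\EE\bigl[(u(\mathbf{X}^d_1)\pm u(\mathbf{X}^d_2))^2\bigr]\geq D:=\iint\bigl(u(x)\pm u(y)\bigr)^2k(x,y)\,dx\,dy.$$
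Since $P_d$ is self-adjoint, it is enough to bound $D$ below by a positive constant that does not depend on $u$ or the sign.

Let $B_t:=[t-2,t-1]$ for $t\geq0$ and $B_t:=[t+1,t+2]$ for $t<0$. The probability $\kappa\in(0,1)$ that a proposal from $x$ falls in the box $B(x):=\prod_{i=1}^dB_{x_i}$ does not depend on $x$. By~\eqref{eq:ass}, the function $\psi(t):=\min_{B_t}V-V(t)$ is bounded below and tends to $\infty$ as $|t|\to\infty$. Hence $\min_{B(x)}\pi/\pi(x)=\exp\sum_i\psi(x_i)\to\infty$ as $|x|\to\infty$. Choose a closed ball $K$ so large that $\pi(K)\geq3/4$ and
$$k(x,y)=q(y-x)\pi(x)\leq\frac{\kappa}{4}\,q(y-x)\pi(y)\qquad\text{for all $x\notin K$ and $y\in B(x)$.}$$
Integrating $u(x)^2\leq2(u(x)\pm u(y))^2+2u(y)^2$ against $k$ over these pairs $(x,y)$, and dividing by $\kappa$, gives
\begin{equation}\label{eq:tail}
\int_{K^c}u^2\pi\leq\frac{2D}{\kappa}+\frac12.
\end{equation}

By compactness, $k(x,y)\geq c\,\pi(x)\pi(y)$ on $K\times K$ for some $c>0$. Since $u$ is centred, $(\int_Ku\pi)^2=(\int_{K^c}u\pi)^2\leq\pi(K^c)\leq1/4$. Restricting the integral $D$ to $K\times K$ and expanding the square, we obtain $D\geq2c\,(\frac34\int_Ku^2\pi-\frac14)$, that is,
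\begin{equation}\label{eq:local}
\int_Ku^2\pi\leq\frac{2D}{3c}+\frac13.
\end{equation}
The sum of~\eqref{eq:tail} and~\eqref{eq:local} shows that $(2/\kappa+2/(3c))D\geq1/6$.
\end{proof}

The second fact is a case of the regularity result in \cite[Sec.~4.4]{MV}. We include a proof, which ends with the same bootstrap.

\begin{lem}\label{lem:poisson}
If $f\in\cS^1$, then $\hat f\in\cS^3$.
\end{lem}

\begin{proof}
The function $w:=(\rho(f)-f)/(l^2\theta)$ lies in $\cS^1$ and $\rho(w)=0$, so~\eqref{eq:fhat} gives
$$\hat f'(x)=\frac1{\rho(x)}\int_{-\infty}^xw\rho=-\frac1{\rho(x)}\int_x^\infty w\rho.$$
By~\eqref{eq:ass}, for all large $x$ we have $\rho(x+t)\leq e^{-2t}\rho(x)$ whenever $t\geq0$. For such $x$ and $s\in(0,1]$,
$$|\hat f'(x)|\leq\|w\|_{\infty,s}\int_0^\infty e^{s(x+t)-2t}\,dt\leq\|w\|_{\infty,s}\,e^{sx}.$$
The first formula for $\hat f'$ deals with the left tail in the same way. Thus $\hat f'\in\cS^0$ and, by integration, $\hat f\in\cS^0$. The equation $\hat f''=w-V'\hat f'$ now shows that $\hat f''\in\cS^0$, so $\hat f'\in\cS^1$. Used once more, it shows that $\hat f''\in\cS^1$.
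\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the CLT of Kipnis and Varadhan~\cite{KV}, in the following form. Let $\{\zeta_n\}_{n\in\NN}$ be a stationary, ergodic and reversible Markov chain with invariant law $\pi$. Let $F\in L^2_0(\pi)$ have spectral measure $E_F$ with respect to the transition operator. If $v:=\int\frac{1+\lambda}{1-\lambda}E_F(d\lambda)$ is finite, then $n^{-1/2}\sum_{i=1}^nF(\zeta_i)\Rightarrow N(0,v)$.

By Lemma~\ref{lem:poisson}, $\hat f\in\cS^3\subset L^2(\rho_d)$. As $\rho_d$ is invariant for $P_d$, the function
$$F:=f-\rho(f)+d(P_d\hat f-\hat f)=\G_d\hat f-\G\hat f$$
belongs to $L^2_0(\rho_d)$. By Lemma~\ref{lem:gap}, $\lambda_d<1$, and in particular the RWM chain is ergodic. The measure $E_F$ has mass $\|F\|_2^2$ and is supported in $[-\lambda_d,\lambda_d]$. Hence~\eqref{eq:CLT} holds with
$$\hat\sigma^2_{f,d}=v\leq\frac{2}{1-\lambda_d}\,\|\G_d\hat f-\G\hat f\|_2^2.$$
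Proposition~\ref{prop:gen} with $p=2$ completes the proof, with $C_1:=2C_2^2$.
\end{proof}

\section{Technical results}\label{sec:technical}

The two lemmas below are classical. Their proofs are included for completeness and use none of the preceding results.

\subsection{Gaussian integration by parts}

The next lemma is Stein's identity~\cite{Stein} for the functions that concern us. Recall that $\alpha(t)=1\wedge e^t$ and $\beta(t)=e^t1_{\{t<0\}}$.

\begin{lem}\label{lem:ibp}
Let $Z\sim N(0,1)$ and let $u\in\mathcal{C}^1(\RR)$ satisfy $\|u'\|_{\infty,s}<\infty$ for some $s>0$. Then
\begin{align*}
\EE[Z\alpha(u(Z))]&=\EE[u'(Z)\beta(u(Z))],\\
\EE[Z^2\alpha(u(Z))]&=\EE[\alpha(u(Z))]+\EE[Zu'(Z)\beta(u(Z))].
\end{align*}
\end{lem}

\begin{proof}
The function $\alpha\circ u$ is locally Lipschitz, hence locally absolutely continuous. Its derivative equals $u'\beta(u)$ where $u\neq0$, by the chain rule, and where $u'=0$, because $\alpha$ is Lipschitz. The remaining points are simple zeros of $u$, so they are isolated and form a countable set. The standard normal density satisfies $\phi'(z)=-z\phi(z)$. Integration by parts therefore gives $\EE[ZH(Z)]=\EE[H'(Z)]$ for $H(z)=\alpha(u(z))$ and for $H(z)=z\alpha(u(z))$. The boundary terms vanish since $\alpha$ is bounded, and the integrals converge by the bound on $u'$.
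\end{proof}

\subsection{Moments of averages of IID random variables}

\begin{lem}\label{lem:lln}
Let $\eta_1,\eta_2,\dots$ be IID with finite moments of all orders. For every $p\in[1,\infty)$ there is a constant $C$, depending only on $p$ and the law of $\eta_1$, such that
$$\left(\EE\Bigl|\frac1d\sum_{i=1}^d\eta_i-\EE\eta_1\Bigr|^p\right)^{1/p}\leq \frac{C}{\sqrt d}\qquad\text{for all $d\in\NN$.}$$
\end{lem}

\begin{proof}
We may assume that $\EE\eta_1=0$ and that $p=2n$ with $n\in\NN$. In the expansion of $\EE(\sum_{i=1}^d\eta_i)^{2n}$, a term $\EE[\eta_{i_1}\cdots\eta_{i_{2n}}]$ vanishes if some index occurs exactly once. Every other term involves at most $n$ distinct indices, so there are at most $n^{2n}d^n$ of them. By H\"older's inequality each is at most $\EE\eta_1^{2n}$. Dividing by $d^{2n}$ proves the lemma.
\end{proof}

\end{document}
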